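\documentclass[twocolumn,aps,amsmath,pre,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsthm}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Fully packed semi-flexible trimers on the square lattice:
thermodynamic limit and exact entropy law near the angular limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trimer occupies three sites of the square lattice and is either straight, with weight 1, or angular, with weight $\omega$. When trimers fill the lattice, extrapolated transfer matrix data have suggested that the entropy $s$ approaches the value $s_A$ for angular trimers as $(1-\Omega)^{4/5}$, where $\Omega=\omega/(1+\omega)$. We prove that the asymptotic law is instead $s-s_A\sim\kappa(1-\Omega)\ln[1/(1-\Omega)]$, and we express the amplitude $0<\kappa<\infty$ through a local average in the purely angular model. The main step is to show that the straight trimers of any covering can be eliminated by rearranging only trimers within a fixed distance of them. We also prove, for $0<\omega\le\infty$, that the free energies of cylinders converge to a single limit, whatever the width modulo 3, and for $0<\omega<\infty$ we find all the blocks of the transfer matrix.
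\end{abstract}

\maketitle

\section{Introduction and definition of the model}
\label{intro}

Counting the ways in which molecules can fill a lattice is a classical problem. For dimers on the square lattice it was solved in 1961 \cite{ktf61}, but for trimers the entropy is known only numerically. Transfer matrices have provided estimates for straight trimers \cite{vc75,g07,r23}, for angular trimers \cite{f96}, and for the mixture in which both have the same weight \cite{d03,l17}. Lee {\it et al.} \cite{l17} identified a $\mathbb Z_3$ conservation law in the mixture and observed three sectors in the transfer matrices of narrow cylinders. Giudice {\it et al.} \cite{g22} varied the relative weight and found numerically a finite correlation length whenever angular trimers are allowed.

The rigorous results closest to ours concern coverings by angular trimers. Moore \cite{m99} bounded their entropy. Deciding whether a region can be covered is NP-complete \cite{mr01}, but criteria are known for rectangles with at most one missing site \cite{cj86} and for connected unions of aligned $2\times2$ squares \cite{a20}. For rectangular tiles, the possibility of joining different coverings was studied recently by Chandgotia and Thorat \cite{ct26} and by Thorat \cite{t26}.

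The entropy as a function of the flexibility was estimated by Serra, Dantas and Stilck \cite{s23}. In their model every site belongs to exactly one trimer, a straight trimer has weight 1, and an angular one has weight $\omega$. They considered cylinders of widths $L\le19$, kept the block of the transfer matrix generated from the empty state, and extrapolated each class of $L$ modulo 3 separately. The curve has its maximum at $\omega=1$. In terms of $\Omega=\omega/(1+\omega)$, they described the approach to the angular limit, where their numerical procedure becomes unstable, by
\begin{equation}
s\approx s_A+B(1-\Omega)^{4/5},\qquad B\approx0.32 .
\label{old}
\end{equation}

Here we treat the same model analytically. We prove that the three sequences of cylinders have a common limit, and that in this limit
\begin{equation}
\lim_{\Omega\to1}\frac{s-s_A}{(1-\Omega)\ln[1/(1-\Omega)]}=\kappa,
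\qquad 0<\kappa<\infty ,
\label{new}
\end{equation}
with $\kappa$ given by Eq.~(\ref{kappa}) below. Thus neither Eq.~(\ref{old}) nor any other pure power is the asymptotic law.

Equation (\ref{new}) describes a dilute gas of straight trimers, which is what the finite correlation length of Ref.~\cite{g22} would lead one to expect. It does not follow from perturbation theory at fixed $L$, because in a fully packed system a defect may alter the allowed configurations arbitrarily far away. We exclude this by an explicit construction, which needs no assumption on correlations and can be checked by hand.

Section \ref{method} defines the entropy and develops the constructions. The two theorems are proved in Sec.~\ref{results}, where they are also compared with published data. Section \ref{final} discusses what remains open.

\section{Definition of the entropy and construction of coverings}
\label{method}

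Distances are measured in the maximum norm, $[a,b]$ is an interval of integers, and congruences are modulo 3. A finite set of sites is {\it neutral} if its size is a multiple of 3. A {\it covering} of a set is a partition of it into trimers, and it is {\it angular} if none of them is straight. The {\it center} of a trimer is its middle site. A $2\times3$ rectangle, or {\it brick}, has an angular covering.

The total number of trimers is fixed, so we may give weight 1 to angular trimers and weight
\[
t=1/\omega=(1-\Omega)/\Omega
\]
to straight ones. Let $Z(V,t)$ be the total weight of the coverings of $V$, and let $N(V)=Z(V,0)$ be the number of angular ones. For an $a\times b$ rectangle we write $Z_{a,b}$.

The {\it pattern} of a covering of the plane on a rectangle is the set of trimers that meet the rectangle. It is specified by the trimer at each site, for which there are 18 possibilities. Let $P_{a,b}(t)$ be the sum over the patterns on an $a\times b$ rectangle, with a factor $t$ for each straight trimer centered in it. For $t=0$ we count the patterns of angular coverings of the plane. Since $P$ is submultiplicative and coverings of rectangles can be juxtaposed, the limit $g(t)=\lim_{n}n^{-2}\ln P_{n,n}(t)$ exists and
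\begin{equation}
Z_{a,b}(t)\le e^{ab\,g(t)}\le P_{a,b}(t).
\label{sub}
\end{equation}
The function $g$ is convex in $\ln t$, and $g(t)\ge g(0)=s_A$. The number of straight trimers per site and the entropy per site are
\begin{equation}
\rho=\frac{\partial g}{\partial\ln t},\qquad s=g-\rho\ln t .
\label{entropy}
\end{equation}
If $g$ has a corner, $\rho$ may be any value between the one-sided derivatives. Our results hold for every choice.

For a translation invariant probability measure $\mu$ on coverings of the plane, let $h(\mu)$ be its entropy per site and $\rho(\mu)$ its density of straight trimers. We use three standard facts, valid for all lattice systems with finitely many local constraints \cite{lr69}.

(i) $h$ is upper semicontinuous, and the Shannon entropy of the pattern on an $n\times n$ square is at least $n^2h(\mu)$.

(ii) For $t>0$, $g(t)=\max_\mu[h(\mu)+\rho(\mu)\ln t]$. Also, $s_A$ is the maximum of $h$ over measures on angular coverings. We call $\mathcal M$ the compact set of maximizers of this last problem.

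(iii) The maximizers are Gibbs measures. Given the trimers that are not contained in a fixed finite set, the coverings of the remaining region have probabilities proportional to their weights.

Our first aim is to cover rectangles with irregular boundaries by angular trimers. We begin with the case where only two opposite sides are irregular.

\begin{lemma}
\label{ladder}
Let $n\ge11$ and
\[
[1,n]\times[1,2k]\subset V\subset[0,n+1]\times[1,2k].
\]
Let $d,d'\in\{0,1,2\}$ satisfy $|V|\equiv d+d'$. One can delete $d$ sites of the lowest row and $d'$ sites of the highest row, all in columns $[2,10]$, so that the rest of $V$ has an angular covering.
\end{lemma}

\begin{proof}
Call {\it ladder} a subset of two adjacent rows formed by $r\ge1$ consecutive rungs and at most one extra site next to each end. If a ladder with $e$ extra sites is neutral, then $r\equiv e$ and so $r\ge e$. Each extra site forms an angular trimer with the adjacent rung, and the remainder is a union of bricks. It is therefore enough to cut $V$ into neutral ladders and angular trimers.

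Pair the rows of $V$ into ladders $S_1,\dots,S_k$. Define $e_i\in\{0,1,2\}$ by $e_i\equiv|S_1|+\dots+|S_i|-d$. At interface $i$, between $S_i$ and $S_{i+1}$, we do nothing if $e_i=0$. Otherwise we place an angular trimer with $e_i$ sites in $S_i$ and $3-e_i$ in $S_{i+1}$. At interfaces $0$ and $k$ we make the required deletions. What is left of each $S_i$ is then neutral.

It remains to choose the positions. We treat the even interfaces in columns $[2,5]$ and then the odd ones in columns $[7,10]$, so each ladder is touched at most once in each window. Let $q(j)$ be the number of remaining sites of the ladder to the left of column $j$. In an untouched window, $q(j+1)=q(j)+2$.

To remove two sites of one row, take them in columns $j$ and $j+1$, where $q(j)\equiv2$. Such a $j$ occurs among the first three columns of the window. The other site of column $j$ completes a neutral piece on the left.

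To remove one site, take it in a column with $q(j)\not\equiv1$. Join the other site of that rung to the left piece if $q(j)\equiv2$, and to the right piece if $q(j)\equiv0$. The left piece is again neutral. One of any two adjacent columns is suitable, so a pair chosen in one ladder can always be completed to an angular trimer in the neighboring ladder.

The rungs in columns 1, 6 and 11 stay intact, so every piece is a ladder. The last piece of each $S_i$ is neutral because the total and the other pieces are.
\end{proof}

For a rectangle $Q=[1,a]\times[1,b]$ put $Q^+=[0,a+1]\times[0,b+1]$, and call $Q^+\setminus Q$ its {\it frame}. A {\it rough rectangle} with core $Q$ is a set $V$ with $Q\subset V\subset Q^+$ in which every site has a nearest neighbor in $V$. This last condition only concerns the four corners of the frame. A {\it break} is a pair of adjacent frame sites that are both in $V$ or both outside $V$. Breaks are needed because a side on which sites of $V$ alternate with vacant sites can transmit a constraint from one corner to the next.

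\begin{lemma}
\label{peel}
Let $V$ be a rough rectangle with $b\ge4$ and a break at $(c,0),(c+1,0)$, where $10\le c\le a-10$. There are disjoint angular trimers in rows $[0,3]$ of $V$ that cover all sites of $V$ in these rows, except possibly the following sites of row 3: some in columns $[c-3,c+6]$, the pair in columns $0,1$, and the pair in columns $a,a+1$. Each of the two pairs is left whole or not at all.
\end{lemma}

\begin{proof}
Let $\beta_x=1$ if $(x,0)\in V$ and $\beta_x=0$ otherwise. Choose $m\in[c,c+2]$ so that neither $\beta_{m-1}\beta_m$ nor $\beta_{m+2}\beta_{m+1}$ is the word $01$. If the break is $00$, take $m=c$. If it is $11$, take $m=c+1$, unless $\beta_{c+2}\beta_{c+3}=10$, in which case take $m=c+2$. We treat columns $[0,m]$ from left to right. Columns $[m+1,a+1]$ are treated by the mirror image of the procedure.

The {\it state} of the current column is the list of rows in $[0,3]$ whose sites belong to $V$ and are still to be covered. The symbol $u|v$ denotes the angular trimer that occupies rows $u$ of the current column and rows $v$ of the next one. Table \ref{moves} gives a move for each of the 16 states. Every move produces one of the first nine states, so the last seven can occur only in column 0. The four empty entries cannot occur, since $(0,0)$ would have no neighbor in $V$. The starred move leaves the pair $(0,3),(1,3)$ uncovered, and no other move leaves anything behind.

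We proceed in this way up to column $m-3$. If its state is 3 or 23, we abandon the site in row 3 and use the line $\emptyset$ or 2 of the table. Otherwise we make the usual move. By inspection, the state of column $m-2$ is one of
\[
\emptyset,\quad 3,\quad 01,\quad 12,\quad 23,\quad 123,\quad 0123 .
\]
If it is 3 or 123, we again abandon the site in row 3. For the five states that remain, Table \ref{ends} completes rows $[0,2]$ up to column $m$ without entering column $m+1$. The sites of row 3 abandoned in these last steps lie in columns $[m-3,m]$.
\end{proof}

\begin{table}
\begin{center}
\begin{tabular}{c|lc|lc}
\hline\hline
State&Move if $\beta=0$&Next&Move if $\beta=1$&Next\\
\hline
$\emptyset$&none&123&none&0123\\
1&$1|12$&3&$1|01$&23\\
3&$3|23$&1&$3|23$&01\\
01&$01|1$&23&$01|0$&123\\
12&$12|1$&23&$1|01,\ 2|23$&$\emptyset$\\
23&$23|3$&12&$23|3$&012\\
012&$01|1,\ 2|23$&$\emptyset$&$01|0,\ 2|12$&3\\
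123&$1|12,\ 23|3$&$\emptyset$&$1|01,\ 23|2$&3\\
0123&$01|1,\ 23|2$&3&$01|0,\ 23|3$&12\\
\hline
0&&&$0|01$&23\\
2&$2|12$&3&$2|23$&01\\
02&&&$0|01,\ 2|23$&$\emptyset$\\
03&&&$0|01,\ 3|23$&$\emptyset$\\
13&$1|12\ (*)$&$\emptyset$&$1|01,\ 3|23$&$\emptyset$\\
013&$01|1,\ 3|23$&$\emptyset$&$01|0,\ 3|23$&1\\
023&&&$0|01,\ 23|2$&3\\
\hline\hline
\end{tabular}
\caption{Moves of Lemma \ref{peel}. The next column offers rows 123 if $\beta=0$ and rows 0123 if $\beta=1$.}
\label{moves}
\end{center}
\end{table}

\begin{table*}
\begin{center}
\begin{tabular}{c|c|c|c}
\hline\hline
State of column $m-2$&$\beta_{m-1}\beta_m=00$&$\beta_{m-1}\beta_m=10$&$\beta_{m-1}\beta_m=11$\\
\hline
$\emptyset$&none;\quad $1|12,\ 23|3$&none;\quad $01|1,\ 23|2$&none;\quad $01|0,\ 2|12$\\
01&$01|1$;\quad $2|12$&$01|0$;\quad $1|12,\ 23|3$&$01|0$;\quad $1|01,\ 23|2$\\
12&$12|1$;\quad $2|12$&$12|2$;\quad $01|1,\ 3|23$&$12|1$;\quad $0|01,\ 2|23$\\
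23&$2|23$;\quad $1|12$&$23|3$;\quad $01|1,\ 2|23$&$23|3$;\quad $01|0,\ 2|12$\\
0123&$01|1,\ 23|3$;\quad $2|12$&$01|0,\ 2|23$;\quad $1|12$&$01|0,\ 23|3$;\quad $1|01,\ 2|23$\\
\hline\hline
\end{tabular}
\caption{Last two moves of Lemma \ref{peel}. Trimers before the semicolon lie in columns $m-2$ and $m-1$, and those after it in columns $m-1$ and $m$.}
\label{ends}
\end{center}
\end{table*}

Removing the trimers of Lemma \ref{peel} leaves a rough rectangle whose core is three rows shorter. We call this operation {\it peeling} a side.

\begin{lemma}
\label{rough}
Let $V$ be a neutral rough rectangle. If each side has a break at distance at least 30 from the corners of the frame, then $V$ has an angular covering.
\end{lemma}

\begin{proof}
The hypothesis implies $a,b\ge60$. Peel the bottom. Apart from the corner pairs, the sites left in the new frame row lie in columns $[27,a-24]$. If $b$ is odd, peel the bottom again, using the break at columns 20 and 21. Then peel the top, the left and the right sides. In the last two operations every initial state is $\emptyset$ or 01, so the corner pairs are absorbed and no new ones appear.

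The core now occupies columns $[4,a-3]$ and has even height, at least 50. The corners of its frame are vacant, and the sites above and below it lie in columns $[17,a-24]$. Cut the region into a left part $x\le m$, a middle part, and a right part $x\ge a-13$. Choose $m\in\{14,15\}$ so that the middle part has even width.

Let $d,d'\in\{0,1,2\}$ be the numbers of sites that must be added to the left and right parts to make them neutral. The size of the middle part is congruent to $d+d'$. Lemma \ref{ladder}, rotated by a right angle, covers this part except for $d$ sites of its first column and $d'$ sites of its last column, all in rows of the core. Attach these sites to the left and right parts, and cover those by Lemma \ref{ladder} without deletions.
\end{proof}

We can now remove and insert straight trimers locally. The distance 100 below is not optimized.

\begin{lemma}
\label{repair}
(a) For every covering $\tau$ of the plane there is an angular covering $\tau'$ with the same trimer as $\tau$ at every site that is farther than 100 from the centers of all straight trimers of $\tau$.

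(b) Let $\tau$ be an angular covering of the plane and $I$ any straight trimer. There is a covering whose only straight trimer is $I$ and which has the same trimer as $\tau$ at every site farther than 100 from the center of $I$.
\end{lemma}

\begin{proof}
(a) Call {\it tiles} the translates of $[1,79]^2$ by $80\mathbb Z^2$. They are separated by single rows and columns, so no angular trimer meets two of them. A tile is {\it active} if it lies within distance 5 of a site of a straight trimer. A side of an active tile is {\it inner} if the tile across it is active, and {\it outer} otherwise. We shall form one rough rectangle for each active tile and apply Lemma \ref{rough} to it.

We first trim each outer side. Suppose it is the bottom of $[1,79]^2$. No straight trimer meets $[0,80]\times[0,4]$, so the trimer at $(40,1)$ is angular. Its horizontal bond lies in a row $r\in\{0,1,2\}$. Delete from the tile the rows $y\le r$, so that this bond lies in the new frame. Let $\tilde Q$ be the rectangle obtained from the active tile $Q$ by trimming all its outer sides.

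Let $V_Q$ consist initially of the angular trimers that meet $\tilde Q$. Distribute the sites of the straight trimers as follows. A site in a tile goes to that tile. A site with exactly one coordinate divisible by 80 goes to either adjacent tile. A site with both coordinates divisible by 80 goes to the same tile as one of its neighbors in the trimer. All the receiving tiles are active, and none of these sites lies in a trimmed strip or on an outer side of a frame. Hence the $V_Q$ are disjoint rough rectangles with cores $\tilde Q$. Their union is a union of trimers of $\tau$ that includes all the straight ones. On each outer side, the two sites of the chosen bond form a break.

Next we make the $V_Q$ neutral. Modulo 3, $|V_Q|$ is the number of sites received from straight trimers. The tiles within distance 1 of a given straight trimer form a rectangular array of one, two or four active tiles. Imagine carrying its three sites across inner sides to a single tile of this array. Summing over the straight trimers gives a finite net transfer across each inner side, and these transfers would make every $V_Q$ neutral.

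Only their residues matter, and any residue can be realized. Consider an inner side along row 0, in columns $[1,79]$. Each site of $[39,45]\times\{0\}$ belongs to one of the two adjacent sets $V_Q$, because an angular trimer through it meets one of the two cores. Give $(42,0)$ and $(43,0)$ to the upper set. Of the sites $(44,0)$ and $(45,0)$, give zero, one or two to the upper set and the rest to the lower one. The three choices realize all three residues. Moreover, columns 42 and 43 now form a break for both sets.

Lemma \ref{rough} gives an angular covering of every $V_Q$. Together with the remaining trimers of $\tau$, these form $\tau'$. Every site of $V_Q\subset Q^+$ is within distance 85 of the center of a straight trimer, which proves (a).

(b) By symmetry take $I=[39,41]\times\{0\}$, and declare active the two tiles adjacent to it. Trim them and form the two sets $V_Q$ from the trimers of $\tau$ as above. Their union is neutral and contains $I$. Delete the sites of $I$, use columns $[42,45]$ to make both sets neutral, and apply Lemma \ref{rough}.
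\end{proof}

To compare cylinders with the plane we need two simpler constructions. The second completes a pattern to a rectangle with flat walls, as is done for rectangular tiles in Ref.~\cite{t26}.

\begin{lemma}
\label{columns}
Let $V$ be a union of finite vertical segments $V_x$, each containing rows $[1,16]$, where $x$ runs over a finite or infinite interval $J$. Suppose $|V_x|\equiv\varphi_x-\varphi_{x-1}$ for $x\in J$, with $\varphi_x=0$ unless $x,x+1\in J$. Then $V$ has a covering by vertical and angular trimers in which the trimers joining columns $x$ and $x+1$ have $\varphi_x$ sites, modulo 3, in column $x$. In particular, if $J$ is finite, every neutral $V$ of this form has a covering.
\end{lemma}

\begin{proof}
Fill the columns from below, and call {\it phase} of a column the height of its lowest free site modulo 3. Vertical trimers do not change it. If two adjacent columns have phases $(p,p)$, vertical trimers bring them to the same height. One angular trimer then produces the phases $(p+1,p+2)$ or $(p+2,p+1)$, as we wish. From either of these pairs, vertical trimers make the heights differ by one, and an angular trimer produces $(p,p)$. In each case the angular trimer can be placed in any prescribed window of four free rows.

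These three pairs are all the pairs with sum $2p$. Two windows therefore suffice to add $(\varphi_x,-\varphi_x)$ to the phases of columns $x,x+1$. Use rows $[1,8]$ for even $x$ and rows $[9,16]$ for odd $x$. The number of free sites left in column $x$ is congruent to $|V_x|-\varphi_x+\varphi_{x-1}\equiv0$, and vertical trimers complete the covering.
\end{proof}

\begin{lemma}
\label{walls}
For each $t\ge0$ there are $C$ and a multiple $m$ of 6 such that, for all positive multiples $a,b$ of 6,
\begin{equation}
P_{a,b}(t)\le e^{C(a+b)}Z_{a+2m,b+2m}(t).
\label{pz}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to extend every pattern on $[1,a]\times[1,b]$ to a covering of the rectangle enlarged by $m$ on each side, the covering being angular if $t=0$.

For $t>0$ take $m=18$. From a covering of the plane containing the pattern, keep the trimers that meet columns $[1,a]$. In each row they protrude by a segment of at most two sites on each side. Lemma \ref{columns}, rotated, fills the two infinite margins out to columns $-17$ and $a+18$. In each margin $\varphi$ is determined up to an arbitrary additive constant.

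From the resulting covering of a strip, keep the trimers that meet rows $[1,b]$. Choose the constant in the right margin so that the gap above them, up to row $b+18$, is neutral. The gap below them, down to row $-17$, is then neutral too, since the whole rectangle is. Lemma \ref{columns} fills both gaps.

For $t=0$, first extend the angular pattern by 102 sites on each side, within an angular covering of the plane. Add a margin of width 18 as above, and fill the rest of the plane with aligned $6\times6$ squares made of bricks. All straight trimers lie in the margin. Removing them by Lemma \ref{repair}(a) changes neither the original pattern nor the squares farther than 102 from the margin. Thus $m=222$ works.
\end{proof}

\section{Results}
\label{results}

We use the transfer matrix $T_L$ of Ref.~\cite{s23} for a cylinder of width $L\ge3$. A state $\sigma\in\{0,1,2\}^L$ describes the vertical edges between two rows. Its component is 0 on an empty edge, and otherwise counts the monomers of the trimer that lie below the edge. Let $|\sigma|$ be the sum of the components. Let $\lambda_L$ be the leading eigenvalue of $T_L$, and $\lambda_L^0$ that of the block generated from the empty state. Our choice of weights divides the eigenvalues of Ref.~\cite{s23} by $\omega^{L/3}$.

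\begin{theorem}
\label{cyl}
(a) Let $t>0$ and $M\ge20$. Then $(T_L^M)_{\sigma\sigma'}>0$ if and only if $|\sigma'|\equiv|\sigma|+ML$. Hence $T_L$ is irreducible on all $3^L$ states if $L\not\equiv0$, and consists of exactly three irreducible blocks if $L\equiv0$.

(b) For every $t\ge0$ there is $C(t)$ such that
\begin{equation}
g(t)-\frac{C(t)}L\le\frac{\ln\lambda_L^0}L\le\frac{\ln\lambda_L}L\le g(t)+\frac{C(t)}L .
\end{equation}
\end{theorem}

\begin{proof}
(a) The congruence says that the sites of the $M$ rows not occupied by trimers crossing the two ends form a neutral set, so it is necessary. Conversely, realize both states with vertical trimers. At least 16 complete rows remain free, and Lemma \ref{columns} covers the remaining sites.

(b) Let $M$ run over multiples of 6, and let $C$ denote constants depending only on $t$. Bricks cover any rectangle of height $M$ and width at least 2. Thus $\lambda_L^0\ge1$, and we may assume that $L$ is large.

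A covering of the $L\times M$ torus lifts to the plane, so $\Tr T_L^M\le P_{L,M}$. With $a=6\lfloor L/6\rfloor$, submultiplicativity and Eqs.~(\ref{sub}) and (\ref{pz}) give
\[
\Tr T_L^M\le e^{CM}P_{a,M}\le e^{C(a+M)+(a+2m)(M+2m)g}.
\]
For a nonnegative matrix, the leading eigenvalue is the upper limit of the $M$th root of this trace. This gives the upper bound.

For the lower bound choose a multiple $a$ of 6 with $2\le L-a-2m\le7$, and fill the extra columns with bricks. Then
\[
(T_L^{M+2m})_{00}\ge Z_{a+2m,M+2m}\ge e^{-C(a+M)+aMg},
\]
and we let $M\to\infty$.
\end{proof}

Part (a) extends to all widths the sector structure observed in Ref.~\cite{l17}. It also shows that for $L\not\equiv0$ the block used in Ref.~\cite{s23} is the entire matrix. Its size, after reduction by symmetry, must then be the number of ternary words up to rotation and reflection. For a prime $L\ge5$ this is
\[
\frac{3^L+3(L-1)}{2L}+\frac{3^{(L+1)/2}}2 .
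\]
The formula gives 39 for $L=5$ and $30\,615\,354$ for $L=19$, exactly the sizes reported there.

By part (b), the three classes of widths have the same limit $g$. The functions $L^{-1}\ln\lambda_L^0$ are convex in $\ln t$. The entropies of the cylinders therefore converge to $s$ wherever $g$ is differentiable, and at any other $t>0$ their limit points are among the values allowed in Eq.~(\ref{entropy}). So $s$ is the function estimated in Ref.~\cite{s23}. Since $ds=-\ln t\,d\rho$ and $\rho$ is nondecreasing, $s$ is monotonic on each side of its maximum at $\omega=1$.

We turn to the angular limit. Let $W=[-100,100]^2$ and $K=18^{|W|}$. For a covering $\tau$ of the plane, let $V$ be the union of its trimers contained in $W$. Let $I_1,I_2$ be the two straight trimers centered at the origin, and set
\[
\phi(\tau)=\frac{N(V\setminus I_1)+N(V\setminus I_2)}{N(V)},
\]
with $\phi=0$ if $N(V)=0$. This is a local function of $\tau$, an insertion ratio in the spirit of Widom \cite{w63}. Define
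\begin{equation}
\kappa=\max_{\mu\in\mathcal M}\langle\phi\rangle_\mu .
\label{kappa}
\end{equation}

\begin{theorem}
\label{main}
The amplitude satisfies $2/K\le\kappa\le2K$, and as $t\to0$
\begin{eqnarray}
g&=&s_A+\kappa t+o(t),\label{glaw}\\
\rho&=&\kappa t+o(t),\label{rlaw}\\
s&=&s_A+\rho\ln(e\kappa/\rho)+o(\rho).\label{slaw}
\end{eqnarray}
In particular, Eq.~(\ref{new}) holds.
\end{theorem}

\begin{proof}
For an angular $\tau$ we have $N(V)\ge1$, and Lemma \ref{repair}(b) gives $N(V\setminus I_j)\ge1$. All these numbers are at most $K$, which proves the bounds on $\kappa$.

We shall use Gibbs' inequality: for a random variable $Y$ with finitely many values and Shannon entropy $H(Y)$, and for positive weights $w$,
\begin{equation}
H(Y)+\langle\ln w(Y)\rangle\le\ln\sum_yw(y).
\label{gibbs}
\end{equation}

{\it Step 1: straight trimers are rarely close to each other.} Let $\mu_t$ be a maximizer in (ii). Call a straight trimer {\it crowded} if another one is centered within distance 250 of its center, and {\it isolated} otherwise. Let $\rho_c$ and $\rho_i$ be the two densities under $\mu_t$.

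Let $X$ be the set of straight trimers centered in an $n\times n$ square. By Lemma \ref{repair}(a), the pattern on the square agrees with the pattern of an angular covering, except within distance 100 of the centers of $X$ or of the exterior. The number of patterns with given $X$ is thus at most $P_{n,n}(0)K^{|X|}e^{O(n)}$. By (i),
\begin{equation}
n^2h(\mu_t)\le n^2s_A+H(X)+\langle|X|\rangle\ln K+o(n^2).
\label{hx}
\end{equation}

Join two straight trimers if their centers are within distance 250. This defines a graph on all possible straight trimers, with degrees at most $D=2\cdot501^2$. Give a connected set of $k$ of them the weight $Kt$ if $k=1$ and $(K\sqrt t)^k$ if $k\ge2$. Let $w(X)$ be the product of the weights of the components of $X$.

A connected set of size $k$ can be traced by a walk of $2(k-1)$ steps, so at most $D^{2k}$ of them contain a given trimer. The sum of $w(X)$ is at most the product of $1+w$ over all connected sets. For small $t$ we obtain
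\begin{eqnarray*}
\ln\sum_Xw(X)&\le&2n^2\Big[Kt+\sum_{k\ge2}(D^2K\sqrt t)^k\Big]\\
&\le&Ctn^2,
\end{eqnarray*}
with $C$ independent of $t$. On the other hand, for fixed $t$,
\[
\langle\ln w(X)\rangle=\langle|X|\rangle\ln K+n^2(\rho_i+\tfrac12\rho_c)\ln t+O(n).
\]
Combining Eqs.~(\ref{gibbs}) and (\ref{hx}) and letting $n\to\infty$ gives
\[
h(\mu_t)+(\rho_i+\tfrac12\rho_c)\ln t\le s_A+Ct .
\]
The left side equals $g(t)+\frac12\rho_c\ln(1/t)$. Since $g(t)\ge s_A$, we conclude that
\begin{equation}
0\le g(t)-s_A\le Ct,\qquad\rho_c\le\frac{2Ct}{\ln(1/t)} .
\label{apriori}
\end{equation}

{\it Step 2: upper bound on the amplitude.} Suppose $I_j$ is an isolated trimer of $\tau$. The sites where $\tau$ and the covering $\tau'$ of Lemma \ref{repair}(a) differ lie either in $W$ or farther than 150 from the origin. No trimer meets both groups. The first group is therefore a union of trimers of $\tau$, and also of $\tau'$. The rest of $V$ consists of angular trimers, so $N(V)>0$. By (iii),
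\[
\rho_i\le\sum_{j=1}^2\left\langle\mathbf 1_{N(V)>0}\,
\frac{tZ(V\setminus I_j,t)}{Z(V,t)}\right\rangle_{\mu_t}.
\]
There are finitely many possible $V$, so the right side is $t\langle\phi\rangle_{\mu_t}+O(t^2)$. Together with Eq.~(\ref{apriori}), this gives
\begin{equation}
\rho(\mu_t)\le t\langle\phi\rangle_{\mu_t}+o(t).
\label{rup}
\end{equation}

In particular $\rho(\mu_t)\to0$, so every limit point of $\mu_t$ as $t\to0$ is concentrated on angular coverings. For $t<1$ we have $h(\mu_t)\ge g(t)\ge s_A$. By upper semicontinuity, the limit points belong to $\mathcal M$. Equation (\ref{rup}) now gives $\rho(\mu_t)\le\kappa t+o(t)$.

By (ii), $\rho(\mu_t)=\partial g/\partial\ln t$ wherever this derivative exists. By Eq.~(\ref{apriori}), $g$ is continuous at $t=0$. Hence
\begin{equation}
g(t)-s_A=\int_0^t\rho(\mu_v)\frac{dv}v\le\kappa t+o(t).
\label{upper}
\end{equation}

{\it Step 3: lower bound on the amplitude.} Take averages in a measure $\mu\in\mathcal M$ that attains the maximum in Eq.~(\ref{kappa}). Divide a square of side $n=k\ell$ into $k^2$ squares $S$ of side $\ell>200$. Let $\eta$ be the set of trimers that meet the large square but are contained in none of the small ones. Let $U_S$ be the part of $S$ not covered by $\eta$.

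Given $\eta$, the sets $U_S$ can be covered independently, and different choices produce different patterns. Equation (\ref{gibbs}) and translation invariance give
\[
\ln P_{n,n}(t)\ge H(\eta)+k^2\langle\ln Z(U_S,t)\rangle .
\]
Under $\mu$ all these coverings are angular, so (i) gives
\[
n^2s_A\le H(\eta)+k^2\langle\ln N(U_S)\rangle .
\]
Subtract, and let $k\to\infty$ and then $t\to0$. There are finitely many possible $U_S$, and we find
\begin{equation}
\liminf_{t\to0}\frac{g(t)-s_A}t\ge\frac1{\ell^2}
\left\langle\sum_{I\subset U_S}\frac{N(U_S\setminus I)}{N(U_S)}\right\rangle ,
\label{lower}
\end{equation}
where the sum is over straight trimers.

Consider one of the $(\ell-200)^2$ sites $x$ with $W+x\subset S$, and a straight trimer $I$ centered there. Let $V_x$ be the union of the trimers contained in $W+x$. By (iii), the angular covering of $U_S$ is uniform once $U_S$ is given. Classify these coverings by their trimers that are not contained in $W+x$. A class has $N(V_x)$ members, and it yields $N(V_x\setminus I)$ angular coverings of $U_S\setminus I$. Different classes yield different coverings. Therefore
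\[
\left\langle\frac{N(V_x\setminus I)}{N(V_x)}\right\rangle\le
\left\langle\frac{N(U_S\setminus I)}{N(U_S)}\right\rangle .
\]
Summed over the two orientations of $I$, the left side is $\kappa$. The right side of Eq.~(\ref{lower}) is thus at least $(1-200/\ell)^2\kappa$. Letting $\ell\to\infty$ and using Eq.~(\ref{upper}) proves Eq.~(\ref{glaw}).

{\it Step 4: density and entropy.} For any fixed $\theta>0$, convexity gives
\[
\rho\ln\theta\le g(\theta t)-g(t)=\kappa(\theta-1)t+o(t).
\]
Letting $t\to0$ and then $\theta\to1$ from both sides proves Eq.~(\ref{rlaw}). Consequently $g=s_A+\rho+o(\rho)$ and $\ln t=\ln(\rho/\kappa)+o(1)$. Substitution in Eq.~(\ref{entropy}) gives Eq.~(\ref{slaw}). Equation (\ref{new}) follows because $t/(1-\Omega)\to1$.
\end{proof}

Table \ref{data} compares the theorem with the estimates of Ref.~\cite{s23}, taking $s_A\approx0.2769315$ from Ref.~\cite{f96}. If $g$ were exactly linear in $t$, we would have $s-s_A=\kappa t\ln(e/t)$. The corresponding ratio varies by only 6\% over $0.5\le\Omega\le0.9$, and suggests $\kappa\approx0.14$. This value is read from the published data and is not part of the theorem.

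The comparison also accounts for the exponent in Eq.~(\ref{old}). The logarithmic slope of $t\ln(e/t)$ with respect to $1-\Omega$ is $(1+t)\ln(1/t)/\ln(e/t)$. It is about $0.76$ at $\Omega=0.9$ and $0.83$ at $\Omega=0.99$, and it approaches 1 only logarithmically.

\begin{table}
\begin{center}
\begin{tabular}{cccc}
\hline\hline
$\Omega$&$s$ (Ref.~\cite{s23})&$\dfrac{s-s_A}{t\ln(e/t)}$&$\dfrac{s-s_A}{(1-\Omega)^{4/5}}$\\[8pt]
\hline
0.5&0.4119467&0.1350&0.235\\
0.6&0.4052574&0.1370&0.267\\
0.7&0.38767859&0.1399&0.290\\
0.8&0.36172496&0.1421&0.307\\
0.9&0.3278335&0.1433&0.321\\
\hline\hline
\end{tabular}
\caption{Published entropies compared with the two asymptotic forms. By Theorem \ref{main}, as $\Omega\to1$ the first ratio tends to $\kappa$ and the second to zero.}
\label{data}
\end{center}
\end{table}

\section{Final discussion and conclusion}
\label{final}

We have determined how the entropy of fully packed semi-flexible trimers approaches the angular limit. The density of straight trimers is asymptotically proportional to their weight, and the excess entropy is that of an ideal gas, Eq.~(\ref{slaw}). Writing $\omega=\exp(\epsilon/k_BT)$ with $\epsilon>0$, the result at low temperature is
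\[
s-s_A\sim\kappa\,\frac{\epsilon}{k_BT}\,e^{-\epsilon/k_BT}.
\]
The activation energy is thus exactly $\epsilon$, whereas Eq.~(\ref{old}) would give $4\epsilon/5$. Theorem \ref{cyl} also justifies, for all $\omega>0$, two ingredients of the numerical method: keeping only the block of the empty state, and combining the extrapolations of the three classes of widths.

Our rigorous bounds on $\kappa$ are far too wide to be of numerical use. The maximum in Eq.~(\ref{kappa}) would be superfluous if the angular model had a unique measure of maximal entropy, as the data of Ref.~\cite{g22} suggest, but we have not proved uniqueness. The rate $1/L$ in Theorem \ref{cyl} is only an upper bound, and it neither confirms nor excludes the $L^{-2}$ corrections assumed in Ref.~\cite{s23}.

We have not decided the other two laws proposed in that work, namely the quadratic shape of the maximum and the power $\Omega^{3/2}$ near the rigid limit. The second will need a different method. A straight trimer occupies one site of each color in both colorings $x\pm y$ modulo 3, while an angular trimer is unbalanced in one of them. A single angular trimer among straight ones therefore cannot be removed by any finite rearrangement, and Lemma \ref{repair} has no counterpart at $\omega=0$.

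\end{document}
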